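\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\te}{\tilde{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Istep}{\int_{t_m}^{t_{m+1}}}

\allowdisplaybreaks

\title{A Short Convergence Proof for the Derivative-Free Milstein Type
Scheme for SPDEs with Non-Commutative Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
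Von Hallern and R\"o\ss ler introduced a derivative-free Milstein type scheme
for semilinear stochastic partial differential equations with non-commutative
noise and determined its mean-square order of convergence. Their proof rests on
moment bounds for the scheme and on the convergence theorem for the Milstein
scheme. We give a short proof that needs neither. One estimate for the
semigroup turns the mild solution, up to an admissible error, into a process
that obeys a one-step recursion. One elementary inequality then bounds the
Taylor remainders by the current error and by moments of the exact solution.
The same argument covers exact and approximated iterated stochastic integrals.
It also shows that the Lipschitz condition on $B'B$, where $B$ is the diffusion
operator, can be deleted from the assumptions.
\end{abstract}

\section{Motivation}

A Milstein scheme for stochastic partial differential equations (SPDEs) of the
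form
\begin{equation}\label{SPDE}
  \mathrm{d}X_t = \big(AX_t+F(X_t)\big)\dd t + B(X_t)\dd W_t,
  \quad t\in(0,T], \quad X_0=\xi,
\end{equation}
was analyzed by A.~Jentzen and M.~R\"ockner \cite{JR15}. Finite element
versions are treated in \cite{Kruse} and hyperbolic equations in \cite{KK}.
For commutative noise, the derivative of $B$ is avoided by the schemes in
\cite{WG,LR18}. Without commutativity, iterated stochastic integrals have to be
simulated, see \cite{LR19,HRMil}. For this case, C.~von Hallern and
A.~R\"o\ss ler \cite{HR} constructed a derivative-free scheme in which the
iterated integrals appear inside the argument of $B$. Their main result,
\cite[Theorem~2.1]{HR}, says that this scheme satisfies the same error estimate
as the Milstein scheme. Approximated iterated integrals are admitted in
\cite[Theorem~2.2]{HR}.

The argument in \cite{HR}, which is the only proof of these results that we
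know, compares the scheme with the Milstein scheme. The difference between the
two consists of Taylor remainders that may grow quadratically in the numerical
solution. Therefore, moments of the numerical solution are bounded first, and
this takes a long computation. The error of the Milstein scheme itself is then
taken over from \cite{JR15}.

Here, we estimate the error directly. The key observation is that a Taylor
remainder of $B$ admits a quadratic and a linear bound at the same time. We
apply the quadratic bound where the exact solution dominates the error, and the
linear bound where the error dominates. The first contribution is small and the
second one is absorbed by the error recursion. No moment bound for the scheme
is required. Besides standard properties of the It\^o integral, we only quote
the existence and regularity of the exact solution, which are also part of the
framework of \cite{HR}.

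Section~\ref{Sec:Results} contains the setting and the two theorems. In
Section~\ref{Sec:Comparison}, we relate our argument to earlier ones. After
the conclusion in Section~\ref{Sec:Conclusion}, the complete proofs are given
in Section~\ref{Sec:Proofs}.

\section{Approximation of the Mild Solution}\label{Sec:Results}

\subsection{Framework}

Let $H$ and $U$ be separable real Hilbert spaces and $T\in(0,\infty)$. Let
$Q\in L(U)$ be symmetric, non-negative and of trace class, with eigenvalues
$\eta_j$ and an orthonormal basis of eigenvectors $\te_j$, $j\in\cJ$.
Directions with $\eta_j=0$ carry no noise. We discard them and assume
$\eta_j>0$. On a probability space with a filtration $(\cF_t)_{t\in[0,T]}$
satisfying the usual conditions, let
$W_t=\sum_{j\in\cJ}\sqrt{\eta_j}\,\beta^j_t\,\te_j$ be a $Q$-Wiener process,
and put $U_0=Q^{1/2}U$. We write $L^{(2)}(V,V')=L(V,L(V,V'))$. The parameters
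are subject to
\[
  \alpha>0,\qquad \delta,\vartheta\in(0,\tfrac12),\qquad \beta\ge0,\qquad
  \max(\beta,\delta)\le\gamma<\delta+\tfrac12 .
\]
In particular, $\gamma<1$. We impose the following conditions.

\begin{description}
\item[(A1)] $A$ is the self-adjoint operator with $Ae_i=-\lambda_ie_i$ for an
  orthonormal basis $(e_i)_{i\in\cI}$ of $H$, where $\inf_{i\in\cI}\lambda_i>0$.
  For $r\ge0$, the space $H_r=\mathcal{D}((-A)^r)$ carries the norm
  $\|v\|_{H_r}=\|(-A)^rv\|_H$.
\item[(A2)] $F\colon H_\beta\to H$ is twice continuously Fr\'echet
  differentiable, and $\|F'(v)\|_{L(H)}$ and
  $\|F''(v)\|_{L^{(2)}(H_\beta,H)}$ are bounded in $v\in H_\beta$.
\item[(A3)] $B\colon H_\beta\to L(U,H)$ is twice continuously Fr\'echet
  differentiable, and $\|B'(v)\|_{L(H,L(U,H))}$ and
  $\|B''(v)\|_{L^{(2)}(H,L(U,H))}$ are bounded in $v\in H_\beta$. Moreover,
  \begin{align}
    \|B(v)\|_{L(U,H_\delta)} &\le C(1+\|v\|_{H_\delta}),
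      && v\in H_\delta, \label{B-delta}\\
    \|(-A)^{-\vartheta}B(v)Q^{-\alpha}\|_{L_{HS}(U_0,H)}
      &\le C(1+\|v\|_{H_\gamma}), && v\in H_\gamma. \label{B-alpha}
  \end{align}
\item[(A4)] $\xi$ is an $\cF_0$-measurable random variable in $H_\gamma$ with
  $\E[\|\xi\|_{H_\gamma}^4]<\infty$.
\item[(A5)] One of the following two conditions holds:
  \begin{itemize}
  \item[a)] $\sum_{j\in\cJ}\sqrt{\eta_j}<\infty$,
  \item[b)] $\|B''(v)(PB(y),PB(y))\|_{L^{(2)}(U,L(U,H))}
    \le C(1+\|v\|_H+\|y\|_H)$ for all $v,y\in H$ and all orthogonal projections
    $P$ onto the span of finitely many $e_i$.
  \end{itemize}
\end{description}
The maps $F$ and $B$ are Lipschitz continuous for the norm of $H$, and we
identify them with their extensions to $H$. These are the assumptions of
\cite{HR}, except that we have left out the condition
\begin{equation}\label{Omitted}
  \|B'(v)PB(v)-B'(w)PB(w)\|_{L_{HS}(U_0,L_{HS}(U_0,H))}\le C\|v-w\|_H ,
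\end{equation}
which is part of (A3) there. It does not follow from the others, as
$H=U=\mathbb{R}$ and $B(v)=v+\sin v$ show.

By \cite[Theorem~1]{JR12}, applied with $p=4$, equation \eqref{SPDE} has a
predictable mild solution, unique up to modifications,
\begin{equation}\label{Mild}
  X_t=e^{At}\xi+\int_0^te^{A(t-s)}F(X_s)\dd s+\int_0^te^{A(t-s)}B(X_s)\dd W_s ,
\end{equation}
and for all $s,t\in[0,T]$
\begin{equation}\label{Reg}
  \E\big[\|X_t\|_{H_\gamma}^4\big]\le C,\qquad
  \big(\E\big[\|X_t-X_s\|_{H_\beta}^4\big]\big)^{\frac14}
  \le C|t-s|^{\min(\gamma-\beta,\frac12)} .
\end{equation}

We abbreviate the norms of $H$, $U$, $L(H)$ and $L(U,H)$ by $|\cdot|$, and set
$\|\cdot\|_p=(\E[|\cdot|^p])^{1/p}$. The letter $C$ denotes constants that may
change from line to line and never depend on the discretization.

\subsection{The Derivative-Free Scheme}

For $N,K,M\in\mathbb{N}$, choose sets $\cI_N\subset\cI$ and $\cJ_K\subset\cJ$
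with $N$ and $K$ elements. Let $P_N$ be the orthogonal projection onto
$H_N=\operatorname{span}\{e_i:i\in\cI_N\}$, and let
$W^K_t=\sum_{j\in\cJ_K}\sqrt{\eta_j}\,\beta^j_t\,\te_j$, $h=T/M$ and $t_m=mh$.
We collect the iterated It\^o integrals
\[
  I^Q_{(i,j),m}=\sqrt{\eta_i\eta_j}\Istep(\beta^i_s-\beta^i_{t_m})\dd\beta^j_s
\]
in the $U$-valued random variables
\begin{equation}\label{Zeta}
  \zeta_{j,m}=\sum_{i\in\cJ_K}I^Q_{(i,j),m}\,\te_i
  =\sqrt{\eta_j}\Istep(W^K_s-W^K_{t_m})\dd\beta^j_s,\qquad j\in\cJ_K .
\end{equation}
In this notation, the scheme of \cite{HR} is $Y_0=P_N\xi$ and
\begin{equation}\label{DFM}
\begin{split}
  Y_{m+1}=P_Ne^{Ah}\Big(&Y_m+hF(Y_m)+B(Y_m)(W^K_{t_{m+1}}-W^K_{t_m})\\
  &+\sum_{j\in\cJ_K}\big(B(Y_m+P_NB(Y_m)\zeta_{j,m})-B(Y_m)\big)\te_j\Big)
\end{split}
\end{equation}
for $0\le m<M$. Its error is measured by
\begin{equation}\label{Eps}
  \eps=\Big(\inf_{i\in\cI\setminus\cI_N}\lambda_i\Big)^{-\gamma}
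  +\Big(\sup_{j\in\cJ\setminus\cJ_K}\eta_j\Big)^{\alpha}+M^{-q},
  \qquad q=\min(2(\gamma-\beta),\gamma),
\end{equation}
where a term with an empty index set is zero.

\begin{thm}[Exact iterated integrals]\label{Thm:Exact}
Under (A1)--(A5), there is a constant $C$ such that for all
$N,K,M\in\mathbb{N}$
\[
  \max_{0\le m\le M}\big(\E\big[\|X_{t_m}-Y_m\|_H^2\big]\big)^{\frac12}
  \le C\eps .
\]
\end{thm}

This is \cite[Theorem~2.1]{HR} without hypothesis \eqref{Omitted}. We prove it
in Section~\ref{Sec:Proofs}.

\subsection{Approximated Iterated Integrals}

Now replace $I^Q_{(i,j),m}$ by an approximation $\bar I^Q_{(i,j),m}$. Put
$\bar\zeta_{j,m}=\sum_{i\in\cJ_K}\bar I^Q_{(i,j),m}\te_i$, and let $\bar Y_m$
be given by \eqref{DFM} with $\bar\zeta_{j,m}$ in place of $\zeta_{j,m}$. It is
understood that each $\bar\zeta_{j,m}$ is $\cF_{t_{m+1}}$-measurable,
independent of $\cF_{t_m}$ and centered, see Remark~\ref{Rem:Centered}. The
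filtration may contain auxiliary random numbers for this purpose. The effect of
the approximation on the Milstein term is
\begin{equation}\label{Mu}
  \mu_m=\Istep B'(\bar Y_m)\big(P_NB(\bar Y_m)(W^K_s-W^K_{t_m})\big)\dd W^K_s
  -\sum_{j\in\cJ_K}B'(\bar Y_m)\big(P_NB(\bar Y_m)\bar\zeta_{j,m}\big)\te_j .
\end{equation}

\begin{thm}[Approximated iterated integrals]\label{Thm:Approx}
Assume (A1)--(A4) and $\|\mu_m\|_2\le\cE(M,K)$ for $0\le m<M$. Assume further
that, for a constant $C_Q$ and all $K$, $M$ and $m$, either (A5a) holds
together with
\begin{equation}\label{Mom-a}
  \sum_{j\in\cJ_K}\|\bar\zeta_{j,m}\|_4\le C_Qh ,
\end{equation}
or (A5b) holds together with
\begin{equation}\label{Mom-b}
  \sum_{j\in\cJ_K}\|\bar\zeta_{j,m}\|_4^2\le C_Qh^2,\qquad
  \sum_{j\in\cJ_K}\|\bar\zeta_{j,m}\|_6^3\le C_Qh^3 .
\end{equation}
Then there is a constant $C$ such that for all $N,K,M\in\mathbb{N}$
\[
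  \max_{0\le m\le M}\big(\E\big[\|X_{t_m}-\bar Y_m\|_H^2\big]\big)^{\frac12}
  \le C\big(\eps+M^{\frac12}\cE(M,K)\big).
\]
\end{thm}

The conditions on $\mu_m$ and $\bar\zeta_{j,m}$ are those of
\cite[Theorem~2.2]{HR}, written in vector form. The proof is again deferred to
Section~\ref{Sec:Proofs}.

\begin{remark}\label{Rem:Centered}
Independence of the past and centering are not listed in
\cite[Theorem~2.2]{HR}. They are used in its proof, where expectations are
factorized and the errors of different steps are treated as orthogonal.
Centering cannot simply be dropped. Take $H=U=\mathbb{R}$, $A=-1$, $Q=1$,
$F=0$, $B(v)=v$, $\xi=1$, $\beta=0$ and $\bar\zeta_{1,m}=\zeta_{1,m}+h$. All
other hypotheses hold with $\cE(M,1)=Ch$. However,
$\E[\bar Y_M]=e^{-T}(1+h)^M\to1$, whereas $\E[X_T]=e^{-T}$.
Theorem~\ref{Thm:Exact} is not affected by this point.
\end{remark}

\section{The Method of Proof -- A Comparison}\label{Sec:Comparison}

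In \cite{HR}, the moments of $Y_m$ in $H_\delta$ are bounded first, separately
under (A5a) and (A5b). Two auxiliary Milstein processes are then inserted
between $X$ and $Y$, and both the convergence and the stability estimate for
them are adapted from \cite{JR15}. Approximated integrals call for a moment
bound for $\bar Y_m$, a third auxiliary process and a second error analysis.

We use one auxiliary process $Z$ and one error recursion. The process $Z$ is
the right-hand side of \eqref{Mild} with projected state, truncated noise and
the semigroup frozen on the time grid. Lemma~\ref{Lem:Z} shows that it stays
within $C\eps$ of $X$. From then on, the semigroup enters only as a
contraction, so that no singular sums occur. Lemma~\ref{Lem:R} replaces the
moment bounds. It also allows us to compare $B(X_s)$ with the value of $B$ at
an Euler step, which needs only the Lipschitz continuity of $B$. For this
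reason, \eqref{Omitted} is not needed, although conditions of this type are
assumed in \cite{Kruse,KK} as well. The alternatives in (A5) are distinguished
for a single term of the recursion.

Several ingredients are known. Freezing the semigroup on the grid is the device
behind the splitting schemes of Cox and van Neerven \cite{CvN}. Inserting the
exact solution into a discrete variation of constants formula is the
consistency step of Kruse \cite{Kruse}. The estimate of the truncated noise and
the expansion of $F$ in $H_\beta$ follow \cite{JR15}. The recursion treats the
conditional mean and the mean square of the local error separately, as in
Milstein's fundamental theorem \cite[Chapter~1]{MT} and in the work of Beyn,
Isaak and Kruse \cite{BIK}. What we add is the combination of these ideas with
Lemma~\ref{Lem:R}. Every estimate needed from them is proved below.

\section{Conclusion}\label{Sec:Conclusion}

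The error estimates of \cite{HR} follow from a bound for the eigenvalues of a
diagonal operator, an elementary remainder inequality and a one-step recursion.
They hold for the full range of parameters, under either alternative in (A5),
and without \eqref{Omitted}. Assumption (A5) serves only to sum the $K$ Taylor
remainders in \eqref{DFM} uniformly in $K$. We leave open whether it can be
removed as well.

\section{Proofs}\label{Sec:Proofs}

Since $h\le T$ and $q\le\gamma<1$, we have
\begin{equation}\label{h-eps}
  h+h^\gamma+h^{\min(2(\gamma-\beta),1)}\le C\eps .
\end{equation}
By It\^o's isometry, a predictable process $\Phi$ in $L(U,H)$ satisfies
\begin{equation}\label{Ito}
  \Big\|\int_a^b\Phi_s\dd W^K_s\Big\|_2^2\le\tr Q\int_a^b\|\Phi_s\|_2^2\dd s .
\end{equation}
Let $\underline t$ be the largest grid point not exceeding $t$. For
$0\le s\le t\le T$, define $S_{t,s}=P_Ne^{A(\underline t-\underline s)}$ and
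\[
  Z_t=S_{t,0}\,\xi+\int_0^tS_{t,s}F(X_s)\dd s+\int_0^tS_{t,s}B(X_s)\dd W^K_s .
\]
Then $Z_0=P_N\xi$. With
$V_s=\int_{t_m}^sF(X_r)\dd r+\int_{t_m}^sB(X_r)\dd W^K_r$, the semigroup
property gives
\begin{equation}\label{Z-rec}
  Z_s=Z_{t_m}+P_NV_s\quad\text{for } s\in[t_m,t_{m+1}),\qquad
  Z_{t_{m+1}}=P_Ne^{Ah}(Z_{t_m}+V_{t_{m+1}}) .
\end{equation}

\begin{lma}\label{Lem:Z}
Under (A1)--(A4), we have $\|X_t-Z_t\|_2\le C\eps$ for all $t\in[0,T]$.
\end{lma}

\begin{proof}
We first show that, for $\theta\in[0,\gamma]$ and $s<t$,
\begin{equation}\label{Kernel}
  \big|(e^{A(t-s)}-S_{t,s})(-A)^{-\theta}\big|\le C\eps\,(t-s)^{\theta-\gamma}.
\end{equation}
The operator is diagonal, so it suffices to bound its eigenvalues. Put $a=t-s$
and $b=\underline t-\underline s$. Then $b\ge0$ and $|a-b|\le h$. We use that
$x^re^{-x}\le1$ and $1-e^{-x}\le x^r$ for $x>0$ and $r\in[0,1]$. For
$i\notin\cI_N$, the eigenvalue is
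$\lambda_i^{-\theta}e^{-\lambda_ia}\le\lambda_i^{-\gamma}a^{\theta-\gamma}$.
For $i\in\cI_N$, its modulus is
\[
  \lambda_i^{-\theta}\,|e^{-\lambda_ia}-e^{-\lambda_ib}|\le
  \begin{cases}
    \lambda_i^{-\theta}(\lambda_ih)^\theta & \text{if } a\le2h,\\
    \lambda_i^{-\theta}(\lambda_ih)^\gamma e^{-\lambda_ia/2} & \text{if } a>2h,
  \end{cases}
\]
and both bounds are at most $h^\gamma(a/2)^{\theta-\gamma}$. This proves
\eqref{Kernel}. Next, by \eqref{Mild},
\begin{align*}
  X_t-Z_t&=(e^{At}-S_{t,0})\xi+\int_0^t(e^{A(t-s)}-S_{t,s})F(X_s)\dd s\\
  &\quad+\int_0^t(e^{A(t-s)}-S_{t,s})B(X_s)\dd W^K_s
  +\int_0^te^{A(t-s)}B(X_s)\dd(W-W^K)_s .
\end{align*}
To the first three terms we apply \eqref{Kernel} with $\theta=\gamma$,
$\theta=0$ and $\theta=\delta$, respectively. By \eqref{B-delta}, \eqref{Reg}
and \eqref{Ito}, their $L^2$-norms are at most $C\eps$, because $\gamma<1$ and
$2(\gamma-\delta)<1$. (For $t=0$, only $(I-P_N)\xi$ remains, and the same bound
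holds.) For the last term, note that
$\eta_j\le\eps^2\eta_j^{1-2\alpha}$ for $j\notin\cJ_K$ and
$|(-A)^\vartheta e^{A(t-s)}|\le(t-s)^{-\vartheta}$. Hence its second moment is
\[
  \int_0^t\sum_{j\notin\cJ_K}\eta_j\|e^{A(t-s)}B(X_s)\te_j\|_2^2\dd s
  \le\eps^2\int_0^t(t-s)^{-2\vartheta}\,
  \E\Big[\sum_{j\in\cJ}\eta_j^{1-2\alpha}|(-A)^{-\vartheta}B(X_s)\te_j|^2\Big]
  \dd s .
\]
The sum on the right is the squared norm in \eqref{B-alpha}. By \eqref{Reg} and
$2\vartheta<1$, the right-hand side is at most $C\eps^2$.
\end{proof}

For $y\in H_N$ and $u\in U$, we consider the Taylor remainder
\[
  R_y(u)=B\big(y+P_NB(y)u\big)-B(y)-B'(y)\big(P_NB(y)u\big)\in L(U,H).
\]

\begin{lma}\label{Lem:R}
Under (A3), for all $x\in H$, $y\in H_N$ and $u\in U$,
\begin{equation}\label{R-a}
  |R_y(u)|\le C\big((1+|x|)^2|u|^2+|x-y|\,|u|\big).
\end{equation}
If (A5b) holds, then also
\begin{equation}\label{R-b}
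  |R_y(u)|\le C(1+|y|)\big(|u|^2+|u|^3\big).
\end{equation}
\end{lma}

\begin{proof}
Let $z=P_NB(y)u$. As $B'$ and $B''$ are bounded,
$|R_y(u)|\le C\min(|z|,|z|^2)$. Further, $|z|\le C(1+|y|)|u|\le a+b$ with
$a=C(1+|x|)|u|$ and $b=C|x-y||u|$. If $b\le a$, then $|z|^2\le4a^2$, and
otherwise $|z|\le2b$. This gives \eqref{R-a}. Under (A5b), the formula
$R_y(u)=\int_0^1(1-r)B''(y+rz)(z,z)\dd r$ yields
$|R_y(u)|\le C(1+|y|+|z|)|u|^2$, and \eqref{R-b} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Approx}]
By Lemma~\ref{Lem:Z}, it is enough to estimate $D_m=Z_{t_m}-\bar Y_m$. We have
$D_0=0$. Fix $m<M$ with $D_m\in L^2$. The estimates below show in particular
that $D_{m+1}\in L^2$. We write $\E_m=\E[\,\cdot\,|\cF_{t_m}]$ and, for
$s\in[t_m,t_{m+1})$,
\[
  x=X_{t_m},\qquad y=\bar Y_m,\qquad w_s=W^K_s-W^K_{t_m},\qquad
  \hat y_s=y+P_NB(y)w_s,\qquad \sigma=\|D_m\|_2+\eps .
\]
The inequality $h\le C\sigma$ from \eqref{h-eps} is used throughout.

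By the definitions of $R_y$ and $\mu_m$, the two noise terms of the scheme add
up to
\[
  \Istep\big(B(\hat y_s)-R_y(w_s)\big)\dd W^K_s
  +\sum_{j\in\cJ_K}R_y(\bar\zeta_{j,m})\te_j-\mu_m .
\]
Subtracting the scheme from \eqref{Z-rec}, we obtain
\begin{equation}\label{D-rec}
  D_{m+1}=P_Ne^{Ah}(D_m+d+\mu_m),\qquad d=d_1+d_2-d_3,
\end{equation}
where
\begin{gather*}
  d_1=\Istep\big(F(X_s)-F(y)\big)\dd s,\qquad
  d_2=\Istep\big(B(X_s)-B(\hat y_s)+R_y(w_s)\big)\dd W^K_s,\\
  d_3=\sum_{j\in\cJ_K}R_y(\bar\zeta_{j,m})\te_j .
\end{gather*}
Steps 1 to 4 show that
\begin{equation}\label{Local}
  \|\E_m[d]\|_2\le Ch\sigma,\qquad \|d\|_2\le Ch^{\frac12}\sigma .
\end{equation}

\emph{Step 1: The solution within one time step.}
By \eqref{Z-rec}, $X_s-y=(X_s-Z_s)+D_m+P_NV_s$. Lemma~\ref{Lem:Z} and
$\|V_s\|_2\le C(s-t_m)^{1/2}$ give
\begin{equation}\label{Step-a}
  \|x-y\|_2\le C\sigma,\qquad \|X_s-y\|_2\le C(\sigma+h^{\frac12}).
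\end{equation}
Likewise,
\[
  X_s-\hat y_s=(X_s-Z_s)+D_m+P_N\int_{t_m}^sF(X_r)\dd r
  +P_N\int_{t_m}^s\big(B(X_r)-B(y)\big)\dd W^K_r ,
\]
so that \eqref{Ito}, \eqref{Step-a} and the Lipschitz continuity of $B$ imply
\begin{equation}\label{Step-b}
  \|X_s-\hat y_s\|_2\le C\big(\sigma+h+h^{\frac12}(\sigma+h^{\frac12})\big)
  \le C\sigma .
\end{equation}

\emph{Step 2: The term $d_1$.}
From \eqref{Step-a}, we get
$\|d_1\|_2\le Ch(\sigma+h^{1/2})\le Ch^{1/2}\sigma$. For the conditional mean,
we expand at $x$:
\[
  F(X_s)-F(y)=F(x)-F(y)+F'(x)(X_s-x)+\rho_s,\qquad
  |\rho_s|\le C\|X_s-x\|_{H_\beta}^2 .
\]
Here $\|\rho_s\|_2\le C\eps$ by \eqref{Reg} and \eqref{h-eps}. Since
$\E_m[\hat y_s]=y$, we have $\E_m[X_s-x]=\E_m[X_s-\hat y_s]+y-x$, which has
$L^2$-norm at most $C\sigma$ by Step~1. The operator $F'(x)$ is
$\cF_{t_m}$-measurable and uniformly bounded on $H$. Therefore,
$\|\E_m[d_1]\|_2\le Ch\sigma$.

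\emph{Step 3: The term $d_2$.}
If $u$ is a random variable in $U$ that is independent of $\cF_{t_m}$, then
\eqref{R-a}, \eqref{Reg} and \eqref{Step-a} give
\begin{equation}\label{R-L2}
  \|R_y(u)\|_2\le C\big((1+\|x\|_4)^2\|u\|_4^2+\|x-y\|_2\|u\|_2\big)
  \le C\big(\|u\|_4^2+\sigma\|u\|_2\big).
\end{equation}
As $\|w_s\|_4\le Ch^{1/2}$, it follows that $\|R_y(w_s)\|_2\le C\sigma$.
Together with \eqref{Step-b}, this bounds the $L^2$-norm of the integrand of
$d_2$ by $C\sigma$. Hence $\|d_2\|_2\le Ch^{1/2}\sigma$ and $\E_m[d_2]=0$.

\emph{Step 4: The term $d_3$.}
Under (A5a), we use \eqref{R-L2} and \eqref{Mom-a} to get
\[
  \|d_3\|_2\le C\sum_{j\in\cJ_K}
  \big(\|\bar\zeta_{j,m}\|_4^2+\sigma\|\bar\zeta_{j,m}\|_2\big)
  \le C(h^2+h\sigma)\le Ch\sigma .
\]
Under (A5b), we use \eqref{R-b}, independence, \eqref{Mom-b} and
$\|y\|_2\le\|x\|_2+C\sigma$ to get
\[
  \|d_3\|_2\le C(1+\|y\|_2)\sum_{j\in\cJ_K}
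  \big(\|\bar\zeta_{j,m}\|_4^2+\|\bar\zeta_{j,m}\|_6^3\big)
  \le C(1+\sigma)h^2\le Ch\sigma .
\]
This completes the proof of \eqref{Local}.

\emph{Step 5: The recursion.}
The $\bar\zeta_{j,m}$ are centered and independent of $\cF_{t_m}$, so
$\E_m[\mu_m]=0$ by \eqref{Mu}. Since $|P_Ne^{Ah}|\le1$, \eqref{D-rec} and
\eqref{Local} yield
\begin{align*}
  \|D_{m+1}\|_2^2
  &\le\|D_m\|_2^2+2\,\E\big[\langle D_m,\E_m[d]\rangle_H\big]
    +2\|d\|_2^2+2\|\mu_m\|_2^2\\
  &\le(1+Ch)\|D_m\|_2^2+Ch\eps^2+2\,\cE(M,K)^2 .
\end{align*}
Iterating from $D_0=0$ gives
$\|D_m\|_2^2\le e^{CT}\big(CT\eps^2+2M\cE(M,K)^2\big)$ for all $m\le M$.
Lemma~\ref{Lem:Z} now proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Exact}]
We apply Theorem~\ref{Thm:Approx} with $\bar\zeta_{j,m}=\zeta_{j,m}$. By
\eqref{Zeta}, these random variables are $\cF_{t_{m+1}}$-measurable,
independent of $\cF_{t_m}$ and centered, and $\mu_m=0$. For $p\in\{4,6\}$, the
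Burkholder--Davis--Gundy inequality \cite[Theorem~4.37]{DPZ} gives
\[
  \|\zeta_{j,m}\|_p\le C\sqrt{\eta_j}
  \Big(\Istep\|W^K_s-W^K_{t_m}\|_p^2\dd s\Big)^{\frac12}\le C\sqrt{\eta_j}\,h .
\]
Thus \eqref{Mom-b} holds because $\tr Q<\infty$, and \eqref{Mom-a} holds under
(A5a). The assertion follows with $\cE(M,K)=0$.
\end{proof}

\end{document}
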